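\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\mathbf{p}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The complex dimensions of the Koch snowflake]{The exact complex dimensions of the Koch snowflake, with extensions to lattice sets in the plane}
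\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A80, 28A75 (primary); 28A12, 42A16 (secondary)}

\begin{document}

\begin{abstract}
The area of the inner $\e$-neighbourhood of the Koch snowflake is computed explicitly, without the undetermined function that occurs in the tube formula of Lapidus and Pearse. Every Fourier coefficient in the formula is shown to be nonzero, so that all of the possible complex dimensions are actual ones. The mechanism behind the oscillations is then studied for general self-similar sets in the plane. As a consequence, Lapidus's conjecture on Minkowski measurability is proved for all planar self-similar sets which are totally disconnected, or of finite type, or arcs.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The theory of complex dimensions, developed in \cite{LvF} for subsets of $\R$ and in \cite{LRZ} for subsets of $\R^d$, describes the oscillations in the volume of the neighbourhoods of a fractal. For a bounded open set $\Omega\subseteq\R^2$, let
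\[
V(\e):=\vol_2\{x\in\Omega:\dist(x,\partial\Omega)<\e\},\qquad
\zeta_\Omega(s):=\int_\Omega\dist(x,\partial\Omega)^{s-2}\,dx .
\]
The \emph{complex dimensions} of $\partial\Omega$, relative to $\Omega$, are the poles of the meromorphic continuation of $\zeta_\Omega$. For a compact set $F\subseteq\R^2$, we write $V_F(\e)$ for the area of the full $\e$-neighbourhood. If $F$ has Minkowski dimension $D$, it is \emph{Minkowski measurable} when $\e^{D-2}V_F(\e)$ has a limit in $(0,\infty)$ as $\e\to0^+$.

Let $\Omega$ be the Koch snowflake built on a triangle of side $1$, and put $D=\log_34$ and $\p=2\pi/\log3$. Lapidus and Pearse \cite{LP} proved that
\begin{equation}\label{e:LP}
V(\e)=G_1(\e)\,\e^{2-D}+G_2(\e)\,\e^2,
\end{equation}
where $G_1$ and $G_2$ have multiplicative period $3$. Their expressions for $G_1$ and $G_2$ contain a Cantor-like function which is not determined. They therefore obtain $D+ik\p$ and $ik\p$, $k\in\Z$, only as \emph{possible} complex dimensions. Hoffer \cite{Ho} has since found the possible complex dimensions of generalized snowflakes. David and Lapidus \cite{DL} obtained exact complex dimensions of the Koch curve for a different zeta function, in which polyhedral neighbourhoods replace Euclidean ones. Our first result settles the Euclidean question.

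\begin{theorem}\label{t:A}
For $0<\e\le3^{-3/2}$, the Koch snowflake satisfies
\begin{equation}\label{e:series}
V(\e)=\sum_{k\in\Z}\varphi_k\,\e^{2-D-ik\p}+\sum_{k\in\Z}\psi_k\,\e^{2-ik\p},
\end{equation}
where the two sums and their coefficients are given explicitly in Theorem~\ref{t:koch}. None of the numbers $\varphi_k,\psi_k$ is zero.
\end{theorem}

\begin{corollary}\label{c:A}
The set of complex dimensions of the Koch snowflake is exactly
$\{D+ik\p:k\in\Z\}\cup\{ik\p:k\in\Z\}$, and each of them is simple.
\end{corollary}

The snowflake is a test case for a general problem. Throughout, a \emph{self-similar set} is the attractor $F$ of contracting similarities $S_1,\dots,S_N$, $N\ge2$, satisfying the open set condition. It is \emph{lattice} if the ratios are integer powers of one number. Lapidus \cite{La} conjectured that $F$ is Minkowski measurable if and only if it is nonlattice; following \cite{KPW}, we take this to refer to all noninteger dimensions. The following is known.
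\begin{enumerate}
\item Nonlattice sets are Minkowski measurable \cite{Ga}.
\item In $\R$ the conjecture is true; see \cite{La,Fa,LvF} and, for the general case, \cite{KW}.
\item In $\R^d$, Kombrink, Pearse and Winter \cite{KPW} proved it under the \emph{pluriphase} condition, which requires the parallel volume inside a generator to be piecewise polynomial. They list the Koch curve among their examples.
\item Freiberg and Lippold \cite{FL1,FL2} proved it for families of Cantor dusts and regular $n$-flake dusts in the plane.
\end{enumerate}

For a word $v=v_1\dots v_n$, write $S_v=S_{v_1}\circ\dots\circ S_{v_n}$. We say that $F$ is of \emph{finite type} if, for each $K>1$, there are only finitely many maps $U=S_v^{-1}S_w$ with ratio in $[1/K,K]$ and $\dist(F,UF)\le K$. This holds for the usual constructions on a square or triangular grid. Our second result needs no assumption on the form of the parallel volume.

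\begin{theorem}\label{t:B}
Let $F\subseteq\R^2$ be a self-similar set of noninteger dimension. Suppose that $F$ is totally disconnected, or of finite type, or an arc. Then $F$ is Minkowski measurable if and only if it is nonlattice. In the lattice case, the periodic factor in the leading term of $V_F$ has infinitely many nonzero Fourier coefficients.
\end{theorem}

\begin{remark}
In particular, the conjecture holds for every planar self-similar set with strong separation, and for every one of dimension less than $1$. We do not prove it for all planar sets. Remark~\ref{r:left} describes the case that is left.
\end{remark}

In \S\ref{s:area} we compute the area for the snowflake. In \S\ref{s:coef} we find its Fourier coefficients and show that they do not vanish. General lattice sets are treated in \S\ref{s:sing} and \S\ref{s:corners}. The results are stated in their precise form in \S\ref{s:main}, and in \S\ref{s:reg} we check the hypothesis needed there for sets of finite type and for arcs.

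\section{Computing the area}\label{s:area}

As in \cite{LP}, let $I_n:=(3^{-n-3/2},3^{-n-1/2}]$. Fix $\e\in I_n$ with $n\ge1$, and magnify the picture by $3^n$, so that $\e$ becomes
\[
\varrho:=3^n\e\in I_0 .
\]
The $n$th stage of the construction is now a closed polygon $P$ in the unit triangular grid. It has $3\cdot4^n$ sides, $4^n+2$ vertices of angle $60^\circ$, and $2(4^n-1)$ vertices of angle $240^\circ$. The grid triangle at a $60^\circ$ vertex is called a \emph{tip}.

Each side of $P$ carries a copy of the ternary Cantor set $\cC$. The union $Y$ of these copies lies in $\partial\Omega$, and on each gap of $Y$ an equilateral triangle is erected at some later stage. We use the rectangles, wedges and fringe of \cite{LP}, but we cut each tip along its axis, so that no overlap has to be corrected.

\begin{lemma}\label{l:reduce}
The inner $\varrho$-neighbourhood is the union of $\Omega\setminus P$ and $\{x\in P\cap\Omega:\dist(x,Y)<\varrho\}$.
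\end{lemma}

\begin{proof}
A point of $\Omega\setminus P$ lies in an equilateral triangle of side at most $1/3$ with vertices on $\partial\Omega$. So it is within $3^{-3/2}<\varrho$ of $\partial\Omega$.

Now let $x\in P$ with $\dist(x,Y)\ge\varrho$. The open disc $B(x,\varrho)$ can leave $P$ only through gaps, in minor caps whose chords have length at most $1/3<\sqrt3\varrho$. Such a cap meets its chord at an angle less than $60^\circ$, so it lies inside the triangle erected on the gap. Hence $B(x,\varrho)\subseteq\Omega$.
\end{proof}

On each side take coordinates $(t,y)$, with $t\in[0,1]$ along the side and $y$ along the inward normal. On a side of a tip, measure $t$ from the apex. Attach the region $0\le y\le t/\sqrt3$ to each side of a tip, and the rectangle $0\le y\le1/\sqrt3$ to every other side. To each $240^\circ$ vertex attach the wedge of radius $1/\sqrt3$ between the two inward normals. Put
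\[
y(t):=\sqrt{\varrho^2-\dist(t,\cC)^2}.
\]

\begin{lemma}\label{l:regions}
These regions lie in $P$ and have disjoint interiors. Up to a null set, $\{x\in P:\dist(x,Y)<\varrho\}$ consists of the parts $y<y(t)$ of the side regions and the wedges of radius $\varrho$.
\end{lemma}

\begin{proof}
An interior grid edge joining two vertices of $P$ is the base of a tip. This follows by induction: after the grid is trisected, an interior edge with both ends on the boundary must cut off a $60^\circ$ corner, and the only further interior edges are the bases of the new triangles. Since $P$ has no angles of $120^\circ$ or $180^\circ$, only the tips have three vertices on $\partial P$.

Each region lies in the grid triangles of $P$ around its vertex, or around the ends of its side. A triangle with one boundary vertex meets only the regions at that vertex, and these are separated by the normals. A triangle with exactly two boundary vertices, joined by a side, meets only the rectangle of that side. In a tip, and in the triangle across its base, the regions are separated by the axis and the normals. This proves the first claim.

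Let $x\in P$ lie on no grid line, and let $z\in Y$ be nearest to $x$, with $|x-z|<\varrho$. Then $z$ is nearest to every point of $[x,z]$. For a point in a gap, every nearest point of $Y$ is an end of that gap. Hence $[x,z)$ lies in the interior of $P$.

Since $Y$ accumulates at every vertex along both sides, $z$ is not an apex, and if $z$ is a $240^\circ$ vertex then $x$ lies in its wedge. Otherwise $z$ is interior to a side, and $x$ has coordinates $0<t<1$ and $0<y<y(t)$. If the side belongs to a tip, comparison with the mirror image of $z$ gives $y\le t/\sqrt3$. The reverse inclusion is clear.
\end{proof}

We have $\dist(t,\cC)\le t/3$, with equality only at countably many points. So the Lipschitz function $t^2/3+\dist(t,\cC)^2$ has positive derivative a.e. It equals $\varrho^2$ at a unique point $t^*$, which is an absolutely continuous function of $\varrho$, and $y(t)>t/\sqrt3$ exactly when $t<t^*$. The fringe over each side has area $\sqrt3/20$. Therefore
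\begin{equation}\label{e:integral}
9^nV(\e)=3\cdot4^n\Big(\frac{\sqrt3}{20}+\int_0^1y\,dt\Big)-2(4^n+2)\int_0^{t^*}\Big(y-\frac t{\sqrt3}\Big)dt+\frac\pi3(4^n-1)\varrho^2 .
\end{equation}

Let $(a,b)$ run over the gaps of $\cC$ in $[0,1]$, and define
\begin{equation}\label{e:c}
R_{ab}:=\sqrt{\tfrac13(a^2-ab+b^2)},\qquad c=c(\varrho):=\sup\{b:R_{ab}<\varrho\}.
\end{equation}
The point $t^*$ is the midpoint of $(a,b)$ when $\varrho=R_{ab}$. Thus $c$ is a point of $\cC$ nearest to $t^*$. Write $t^*-c=\varrho\sin\alpha$ and $t^*=\sqrt3\varrho\cos\alpha$. Then $|\alpha|\le\pi/6$ and $c/2=\varrho\sin(\pi/3-\alpha)$. With
\[
\Phi(h):=\int_{-h}^h\sqrt{\varrho^2-u^2}\,du=h\sqrt{\varrho^2-h^2}+\varrho^2\arcsin(h/\varrho),
\]
we obtain
\[
\frac{(t^*)^2}{\sqrt3}-\Phi(t^*-c)=\frac{ct^*}{\sqrt3}-\alpha\varrho^2=\frac{\sqrt3}4c^2+\Phi\Big(\frac c2\Big)-\frac\pi3\varrho^2 .
\]
Integrating over one gap at a time in \eqref{e:integral} now gives
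\begin{equation}\label{e:closed}
9^nV(\e)=3\cdot4^nA(\varrho)+(4^n+2)B(\varrho)-\pi\varrho^2,
\end{equation}
where
\begin{equation}\label{e:AB}
A(\varrho):=\frac{\sqrt3}{20}+\sum_{j\ge1}2^{j-1}\Phi\Big(\frac{3^{-j}}2\Big),\qquad
B(\varrho):=\frac{\sqrt3}4c^2+\Phi\Big(\frac c2\Big)-2\sum_{(a,b)\subseteq[0,c]}\Phi\Big(\frac{b-a}2\Big).
\end{equation}

\section{Computing the coefficients}\label{s:coef}

\subsection{Finding the Fourier series}
It is easiest to work with $V''$. We will often use the expansion
\begin{equation}\label{e:beta}
\tan\theta-\theta=\sum_{l\ge1}\beta_l\sin^{2l+1}\theta,\qquad \beta_l:=\frac{2l}{2l+1}\binom{2l}l4^{-l}>0\qquad(0\le\theta<\pi/2).
\end{equation}

Take all gaps on the sides of $P$. In each tip, replace those within distance $c$ of the apex by one chord of length $c$ across the tip. Let $\cH(\e)$ be the list of half-lengths of the resulting segments, at the original scale. Differentiation of \eqref{e:integral} shows that $V'$ is absolutely continuous on $I_n$, and that
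\[
V'(\e)=2\e\Big(\sum_{h\in\cH(\e)}\arcsin(h/\e)-\pi\Big).
\]
The list for stage $n$ with $c=1/3$ is the same as the list for stage $n+1$ with $c=1$. So $V'$ is continuous where $I_n$ meets $I_{n+1}$. The list is locally constant near almost every $\e$, whence
\begin{equation}\label{e:V2}
V''(\e)=-2\pi-2\sum_{l\ge1}\beta_l\,\e^{-2l-1}\sum_{h\in\cH(\e)}h^{2l+1}\quad\text{a.e.}
\end{equation}

Let $j=2l+1\ge3$. As $\cC$ is null, $c^j=\sum_{(a,b)\subseteq[0,c]}(b^j-a^j)$. It follows that $\sum_{h\in\cH(\e)}h^j$ is a pure jump function of $\e$. It tends to $0$ with $\e$, and for each $n\ge1$ and each gap $(a,b)\subseteq[1/3,1]$ it jumps at $\e=3^{-n}R_{ab}$ by
\[
(4^n+2)\,3^{-nj}\,2^{-j}\big(b^j-a^j-2(b-a)^j\big)=(4^n+2)\,(3^{-n}R_{ab})^j\,u_l(\theta_{ab}).
\]
Here
\begin{equation}\label{e:u}
\theta_{ab}:=\arctan\frac{\sqrt3(b-a)}{b+a},\qquad
u_l(\theta):=\sin^{2l+1}\!\Big(\frac\pi3+\theta\Big)-\sin^{2l+1}\!\Big(\frac\pi3-\theta\Big)-2\sin^{2l+1}\theta .
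\end{equation}
Note that $u_l(\theta_{ab})>0$, because $a\ge b-a$. Thus \eqref{e:V2} becomes
\begin{equation}\label{e:V2sum}
V''(\e)=-2\pi-2\sum_{n\in\Z}(4^n+2)f(3^n\e),\qquad
f(\rho):=\sum_{\substack{(a,b)\subseteq[1/3,1]\\R_{ab}<\rho}}\ \sum_{l\ge1}\beta_lu_l(\theta_{ab})\Big(\frac{R_{ab}}\rho\Big)^{2l+1}.
\end{equation}
The terms with $n\le0$ vanish for $\e\le 3^{-3/2}$, since $R_{ab}\ge1/3$. For $\re s<3$, the Mellin transform of $f$ is
\begin{equation}\label{e:H}
H(s):=\int_0^\infty f(\rho)\rho^{s-1}d\rho=\sum_{(a,b)\subseteq[1/3,1]}R_{ab}^{\,s}\sum_{l\ge1}\frac{\beta_l\,u_l(\theta_{ab})}{2l+1-s}.
\end{equation}
This series converges absolutely. For the gap $(1/3,2/3)$, use $\beta_l=O(l^{-1/2})$. For the others, \eqref{e:beta} gives
\begin{equation}\label{e:mass}
\sum_{l\ge1}\beta_lu_l(\theta)=\frac{6\tau(1+\tau^2)}{1-3\tau^2},\qquad\tau:=\tan\theta .
\end{equation}

By \eqref{e:closed}, $V$ has the form \eqref{e:LP}, and $9V(\e/3)-V(\e)=3\e^{2-D}G_1(\e)$. So $G_1$ and $G_2$ have locally absolutely continuous derivatives, and the second derivative of $\e^{2-D}G_1$ is $-2\e^{-D}\sum_n(3^n\e)^Df(3^n\e)$. The coefficient of $\e^{-ik\p}$ in this periodic sum is $H(D+ik\p)/\log3$. The remaining terms of \eqref{e:V2sum} are treated in the same way. Since $(\e^{2-s})''=(2-s)(1-s)\e^{-s}$, the Fourier coefficients of $G_1$ and $G_2$ are
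\begin{equation}\label{e:coef}
\varphi_k=\frac{2H(s)}{(s-1)(2-s)\log3}\bigg|_{s=D+ik\p},\qquad
\psi_k=\frac{4H(s)}{(s-1)(2-s)\log3}\bigg|_{s=ik\p}-\pi\delta_{k0}.
\end{equation}
They are $O(k^{-2})$, so \eqref{e:series} holds pointwise and converges absolutely.

\subsection{Showing that no coefficient vanishes}
Since $H(0)$ and $H(D)$ are positive, we have $\varphi_0>0>\psi_0$. The other coefficients are covered by the next lemma.

\begin{lemma}\label{l:nonzero}
If $0\le\sigma\le D$ and $k\in\Z\setminus\{0\}$, then $H(\sigma+ik\p)\ne0$.
\end{lemma}

\begin{proof}
By conjugation we may take $k\ge1$. Put $\omega=k\p$ and $s=\sigma+i\omega$, and recall that $\p=5.719\ldots$ and $D=1.261\ldots$. In $3^sH(s)$, the gap $(1/3,2/3)$ contributes
\[
H_0:=\sum_{l\ge1}\frac{\beta_l(1-3\cdot2^{-2l-1})}{2l+1-s}.
\]
For any other gap put $z=3R_{ab}$, $\tau=\tan\theta_{ab}$ and $\phi=\p\log z$. Then $1<\sqrt3a<z<\sqrt3b$, and
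\[
\tau z^\sigma\le\tau z^D=\sqrt3\,(b-a)\Big(\frac{a+b}2\Big)^{D-1}(1+\tau^2)^{D/2}.
\]
Divide these gaps into three groups, each of total length $1/9$. The last formula and \eqref{e:mass} give the following bounds; the middle gap has $z=\sqrt{19}/3$.
\[
\begin{array}{l|c|c|c|c}
\text{group}&\tau&\sum\tau z^D&\sum z^D\sum_l\beta_lu_l&\phi\\\hline
\text{left: in }[2/3,7/9]&<0.045&<0.181&<1.10&(47^\circ,98^\circ)\\
\text{middle: }(7/9,8/9)&1/\sqrt{75}&<0.186&<1.18&(122^\circ,123^\circ)\\
\text{right: in }[8/9,1]&<0.045&<0.193&<1.17&(141^\circ,180^\circ)
\end{array}
\]

\emph{The case $k=1$.} With $\lambda=2l+1-\sigma$, we have
\[
\im\big(3^sH(s)\big)=\sum_{l\ge1}\frac{\beta_l\,\p}{\lambda^2+\p^2}\Big[1-3\cdot2^{-2l-1}+\sum_{(a,b)\subseteq[2/3,1]}z^\sigma u_l(\theta_{ab})\Big(\frac\lambda\p\sin\phi+\cos\phi\Big)\Big].
\]
The last factor is positive on the left group and at least $-1$ on the right group. On the middle gap it exceeds $-0.3$ if $l=1$, and it is positive if $l\ge2$.

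Since $u_1=\frac94\cos^2\theta\sin\theta-\frac74\sin^3\theta\le\frac94\tau$, the bracket for $l=1$ exceeds
\[
\tfrac58-\tfrac94(0.193+0.3\cdot0.186)>0 .
\]
On the right group the mean value theorem gives
\[
u_l\le(2l+1)\sin^{2l}(\tfrac\pi3+\theta)\sin\theta\le(2l+1)(0.79)^l\tau<3.6\tau .
\]
So the bracket for $l\ge2$ exceeds $\frac{29}{32}-3.6\cdot0.193>0$. Hence $\im(3^sH(s))>0$.

\emph{The size of $H_0$ for $k\ge2$.} Put $w=1-s/2$. Integration by parts and Euler's beta integral give
\[
\sum_{l\ge1}\frac{\beta_l}{2l+1-s}=\int_0^1\Big(\frac x{\sqrt{1-x^2}}-\arcsin x\Big)\frac{dx}{x^{s+1}}=\frac\pi{2s}+X,\qquad X:=-\frac{\sqrt\pi\,\Gamma(w+\frac12)}{s\,\Gamma(w)},
\]
first for $\re s<1$ and then by continuation. Therefore
\[
\Big|H_0-X-\frac\pi{2s}\Big|\le\frac3\omega\Big(\tan\frac\pi6-\frac\pi6\Big)<\frac{0.162}\omega .
\]
Gauss's integral for the digamma function yields
\[
\log\frac{\Gamma(w+\frac12)}{\sqrt w\,\Gamma(w)}=-\frac12\int_0^\infty e^{-wt}\,\frac{\tanh(t/4)}t\,dt\qquad(\re w>0).
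\]
As $t^{-1}\tanh(t/4)$ decreases from $1/4$ to $0$, one integration by parts bounds the right side in modulus by $1/(4|w|)\le1/(2\omega)$. For $\omega\ge2\p$ it follows that
\[
|X|\ge1.19\,\omega^{-1/2},\qquad|\arg X-\pi/4|\le2.14/\omega .
\]

\emph{The case $k=2$.} Since $\re(1/s)\ge0$, these estimates give $\omega\re H_0>2$. The contribution of any other gap has argument between $2\phi$ and $2\phi+90^\circ$. Its real part is thus positive on the right group, and at least $-0.44$ times its modulus on the middle gap. Hence
\[
\omega\re\big(3^sH(s)\big)>2-1.10-0.44\cdot1.18>0 .
\]

\emph{The case $k\ge3$.} Here
\[
\omega\re\big(e^{-i\pi/4}H_0\big)\ge1.19\sqrt\omega\cos\frac{2.14}\omega-\frac\pi{2\sqrt2}-0.162>3.6 .
\]
The other gaps together contribute at most $3.45/\omega$ to $3^sH(s)$ in modulus.
\end{proof}

\section{Locating singularities of the tube function}\label{s:sing}

The function \eqref{e:V2sum} is singular in two ways. It is unbounded where a chord becomes a diameter of an empty disc, and it jumps where several chords merge into one. We now show that, for a general lattice set, events of these two kinds cannot be cancelled under suitable conditions. The idea of detecting oscillations through a lack of smoothness appears in \cite{FL2}, where the singularity comes from a hole that closes.

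\subsection{Setting up}
Let $F\subseteq\R^2$ be a lattice self-similar set of dimension $D<2$. Write its ratios as $r^{n_i}$, with $0<r<1$ and $\gcd(n_i)=1$, and put $F_k:=r^{-k}F$. By \cite{Ga} (see also \cite[\S3]{KPW}), the limit
\begin{equation}\label{e:limit}
\cV(\rho):=\lim_{k\to\infty}r^{kD}V_{F_k}(\rho)=\rho^{2-D}G(\rho)
\end{equation}
exists for $\rho>0$, and $G$ is multiplicatively periodic and bounded between positive constants. The functions $V_{F_k}$ are monotone, so \eqref{e:limit} also holds in the sense of distributions. If $F$ is Minkowski measurable, then $G$ is constant.

For a compact set $A$, usually clear from the context, let $d(x)=\dist(x,A)$, and let $\Pi(x)$ be the set of points of $A$ nearest to $x$. For $x\notin A$ put
\[
\gamma(x):=\dist(x,\conv\Pi(x))/d(x).
\]
Limits of nearest points are nearest points, so $\gamma$ is lower semicontinuous, jointly in $x$ and $A$. A \emph{corner} is a point with exactly two nearest points. We write $2\theta(x)$ for the angle that they subtend, so that $\gamma=\cos\theta$.

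Off $A$, the function $\log d$ is an infimum of harmonic functions. Hence $\mu:=-\Delta\log d$ is a positive measure, and it is preserved by similarities. For $\chi\in C_c^\infty(0,\infty)$ we have $\int\chi(d)\,d\mu=\int\chi'(d)d^{-1}dx$. So the image of $\mu$ under $d$ is
\[
\nu_A:=-(V_A'/\rho)' .
\]
The positivity of $\nu_A$ is the classical Kneser property; see \cite{St}. By \eqref{e:limit}, the measures $r^{kD}\nu_{F_k}$ converge vaguely to $\nu:=-(\cV'/\rho)'$.

By \cite{Sc}, the open set condition holds with a bounded open set $O$ that meets $F$. For $K\ge1$ let
\[
\cO_K:=\{x\notin F:\overline B(x,Kd(x))\subseteq O\}.
\]
Since $F\cap S_vO=S_v(F\cap O)$, we have $S_v\cO_K=\{x\notin F:\overline B(x,Kd(x))\subseteq S_vO\}$, and $\Pi(S_vx)=S_v\Pi(x)$ on the open set $\cO_1$. Let $N_k$ be the number of words $v$ of ratio $r^k$. The corresponding sets $S_vO$ are disjoint, and the discrete renewal theorem gives
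\begin{equation}\label{e:renewal}
r^{kD}N_k\to c_0>0 .
\end{equation}

\subsection{Finding a neck}
A \emph{neck} is a point $x\in\cO_1$ on the boundary, in $\R^2$, of $\conv\Pi(x)$. That is, $\Pi(x)$ lies in a closed half circle and contains both of its ends.

\begin{lemma}\label{l:neck}
If $F$ has a neck, then $G$ is not $C^2$. Every totally disconnected $F$ has a neck.
\end{lemma}

\begin{proof}
Let $x$ be a neck and $\rho=d(x)$. Choose axes so that $\Pi(x)$ lies in the left half circle and contains $x\pm(0,\rho)$. The derivative of $d$ at $x$ in the direction $y$ is $\min_{a\in\Pi(x)}\langle y,x-a\rangle/\rho$. Thus
\[
d(x+sy)=\rho-s|y_2|+o(s)\qquad(s\to0^+),
\]
uniformly for bounded $y$ with $y_1>0$. On this half plane, $s^{-1}\mu(x+s\,\cdot)$ therefore converges vaguely to $2/\rho$ times length measure on the axis.

Fix $\xi>0$ and let $Q=(0,1)\times(-\xi,\xi)$. For small $s$, the set $x+sQ$ lies in $\cO_1$, has $\mu$-measure at least $s/\rho$, and satisfies $|d-\rho|\le2\xi s$. Counting its images under the $S_v$ by \eqref{e:renewal}, we get
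\[
\nu([\rho-2\xi s,\rho+2\xi s])\ge c_0s/\rho .
\]
Since $\xi$ is arbitrary, $\nu$ does not have a bounded density near $\rho$.

If $F$ is totally disconnected, take $a\in F\cap O$ and another point $b\in F$ very close to $a$. Take a relatively open and closed set $U\subseteq F$ of very small diameter, with $a\in U$ and $b\notin U$. Let $a'\in U$ and $b'\in F\setminus U$ realize the distance between these two sets. The closed disc with diameter $[a',b']$ lies in $O$ and contains no other point of $F$. Its centre is a neck.
\end{proof}

\subsection{Merging corners}
A nondegenerate compact interval $J\subseteq(0,\infty)$ is \emph{regular} if there is $\eta>0$ such that, for all large $k$, we have $\gamma(x)\ge\eta$ whenever $\dist(x,F)\in r^kJ$. For $x\in\cO_1$ this bound then holds for every $k\in\Z$, as one sees by applying the maps $S_v$.

\begin{lemma}\label{l:merge}
Let $J$ be regular. Suppose that some $x\in\cO_1$ has at least three nearest points, and that $d(x)=r^l\rho_*$ with $l\in\Z$ and $\rho_*$ interior to $J$. Then $G$ is not $C^2$.
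\end{lemma}

\begin{proof}
The set $\Pi(x)$ lies in an arc shorter than a half circle. Mark its two extreme points and a third point between them. Let $2\theta_1,2\theta_2$ be the consecutive angles that they subtend, and put
\[
q:=\tan(\theta_1+\theta_2)-\tan\theta_1-\tan\theta_2>0 .
\]
For large $k$, the set $F_k$ has $N_{k-l}$ copies of this configuration at level $\rho_*$. Let $A\subseteq F_k$ be a finite set which contains all their marked points. If $A$ is close enough to $F_k$, then $\gamma\ge\eta/2$ for $A$ at all levels in $J$.

For $A$, the measure $\mu$ has density $2\sin\theta/d$ on the Voronoi edges, along which $d$ changes at the rate $\cos\theta$. So $\nu_A=2g(\rho)\,d\rho/\rho$, where $g(\rho)$ is the sum of $\tan\theta$ over the corners at level $\rho$. Along an edge $\rho\sin\theta$ is constant, and therefore $\rho^\Lambda\tan\theta$ is nondecreasing on $J$ for $\Lambda=4/\eta^2$.

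At a Voronoi vertex with level in $J$, the nearest points lie in an arc shorter than a half circle. The edges between consecutive points arrive from lower levels, and the edge between the extreme points leaves towards higher levels. The angles add and $\tan$ is superadditive, so the vertex contributes an upward jump to $g$. At each copy of $x$ this jump is at least $q$. Hence, in the interior of $J$,
\[
(\rho^{\Lambda+1}\nu_A)'\ge2q\rho_*^\Lambda N_{k-l}\,\delta_{\rho_*}.
\]
Let $A\to F_k$, multiply by $r^{kD}$, and let $k\to\infty$. We find that $(\rho^{\Lambda+1}\nu)'$ is a positive measure with an atom at $\rho_*$. So the density of $\nu$ is discontinuous.
\end{proof}

\section{Following the corners}\label{s:corners}

It remains to treat a regular interval on which no corners merge. There $G$ may be analytic, so a different argument is needed. We will show that the derivatives of $\cV$ grow too fast for $G$ to be a trigonometric polynomial. The letters $c$ and $C$ now denote positive constants.

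\subsection{Differentiating the area}
The next formula extends \eqref{e:V2}. It is classical for parallels of smooth curves \cite{Ha}. The vector field in the proof is borrowed from the theory of the eikonal equation; see \cite{RS}.

\begin{lemma}\label{l:second}
Let $A$ be compact, with $\gamma>0$ at all levels in $J$. Let $E_A(\rho)$ be the sum of $\tan\theta-\theta$ over the corners at level $\rho$. Then $V_A'''=-2E_A'$ as distributions in the interior of $J$. Moreover, for every Borel set $U\subseteq\{d\in J\}$,
\begin{equation}\label{e:cornermass}
\int_J\ \sum_{\text{\rm corners }x\in U,\ d(x)=\rho}2\tan\theta(x)\,\frac{d\rho}\rho\le\mu(U).
\end{equation}
\end{lemma}

\begin{proof}
Since $d$ is locally semiconcave, $n=\nabla d$ is locally of bounded variation. Up to the countable set of points with three or more nearest points, its jump set is the set of corners. As $\gamma>0$, the values of $n$ lie locally in an arc shorter than a half circle. So locally $n=(\cos\psi,\sin\psi)$ with $\psi$ of bounded variation, and two such local choices of $\psi$ differ by a constant.

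The field $n^\perp=(-\sin\psi,\cos\psi)$ is divergence free, so $\dv(\psi n^\perp)$ is globally defined. The derivatives of $n^\perp$ and $n-\psi n^\perp$ with respect to $\psi$ are $-n$ and $\psi n$. By the chain rule \cite[Thm.~3.96]{AFP}, the diffuse part of $\dv(n-\psi n^\perp)$ is $-\psi$ times that of $\dv n^\perp$, and thus vanishes. The jump part has density $-2(\sin\theta-\theta\cos\theta)$ with respect to length. Along the jump set $d$ changes at the rate $\cos\theta$. By the coarea formula, the image of $\Delta d-\dv(\psi n^\perp)$ under $d$ is therefore $-2E_A\,d\rho$. The same computation for the jump part of $\mu$ gives \eqref{e:cornermass}.

Let $\chi$ be a test function on the interior of $J$. Take a smooth partition of unity $(\alpha_i)$ subordinate to the domains of local choices $\psi_i$. Since $n^\perp\cdot\nabla d=0$,
\[
\int\chi'(d)\dv(\psi n^\perp)=-\int\nabla^\perp(\chi\circ d)\cdot\sum_i\psi_i\nabla\alpha_i\,dx .
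\]
Locally the sum equals $\sum_i(\psi_i-\psi_{i_0})\nabla\alpha_i$, which is smooth and curl free. So the integral is zero. Hence $-2\int\chi'E_A=\int\chi'(d)\Delta d=-\int\chi''\,dV_A$, as claimed.
\end{proof}

\subsection{Using the self-similarity}
We call the sets $S_vF$ \emph{pieces}. By the open set condition, the part of $F$ in a disc of small radius $s$ is covered by a bounded number of pieces with diameters in $[cs,s]$.

\begin{lemma}\label{l:boundary}
There is $\delta\in(0,D)$ such that $\mu\big(\{t\le d\le2t\}\setminus\bigcup_iS_i\cO_7\big)\le Ct^{-\delta}$ for bounded $t>0$.
\end{lemma}

\begin{proof}
Choose a word $w$ with $S_wF\subseteq O$. A point of $S_{vw}F$ has distance from $O^c$ at least $c$ times the ratio of $S_v$. So if $a\in F$ is within $Ct$ of $O^c$, its address, read in blocks of length $|w|$, avoids $w$ down to a scale comparable to $t$. The system formed by the other blocks has similarity dimension less than $D$. Thus such points are covered by $Ct^{-\delta}$ discs of radius $t$, for some $\delta\in(0,D)$.

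Let $x$ belong to the set in the lemma, and let $a\in S_iF$ be nearest to $x$. Then $a$ is within $16t$ of $(S_iO)^c$. So that set is covered by $Ct^{-\delta}$ discs $B(x,d(x)/4)$. Each has bounded $\mu$-measure, as one sees by testing $\mu=-\dv(\nabla d/d)$ against a cutoff function.
\end{proof}

\begin{lemma}\label{l:flat}
Let $f$ be a semiconcave function on an open interval. Suppose that its graph lies in $F$ and that, for some $h>0$, $F$ avoids the strip $f(t)<y<f(t)+h$. Then $f$ is concave, and it is affine near almost every point.
\end{lemma}

\begin{proof}
At almost every point, $f$ has a second order Taylor expansion. Take the corresponding point of the graph as the origin. For small $s$, some piece $Q$ with diameter in $[cs,s]$ meets the graph over $[-s,s]$ in a set $X$ whose projection has measure at least $cs$. This piece lies on or below the graph.

Along a sequence $s\to0$, the similarities from $F$ onto $Q/s$ converge, and so do the compact sets $X/s$. The limit of $Q/s$ lies on or below the tangent line. The limit of $X/s$ is a subset of that line with positive length. So the tangent line contains an edge of the limiting convex hull. Let $y=\ell(t)$ be the line containing the corresponding edge of $\conv Q$.

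Choose three points of the limit of $X/s$. Within $o(s)$ of each of their dilates by $s$ there is a point of $X$, where $f\le\ell$. There is also a point of $Q$ on the edge, where $f\ge\ell$. Thus $f-\ell$ has three zeros in $[-2s,2s]$, at mutual distances at least $cs$. The second divided difference of $f$ at these zeros vanishes, and so $f''(0)=0$.

We have shown that $f''=0$ a.e. The singular part of $f''$ is nonpositive, so $f$ is concave. But then $f$ is affine between the three zeros. Hence almost no point is a density point of the set where $f$ is not locally affine, and that set is null.
\end{proof}

\subsection{Tracing one corner}
For the rest of this section, suppose that $F$ has a regular interval to which Lemma~\ref{l:merge} does not apply. Fix a nondegenerate compact interval $J$ in its interior, with $|J|\le\eta\min J$. We will use the following fact, which holds equally for the sets $S_i\cO_K$:
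\begin{equation}\label{e:margin}
x\in\cO_{2K+1},\quad y\notin F,\quad|x-y|\le d(x)\quad\Longrightarrow\quad y\in\cO_K .
\end{equation}

\begin{lemma}\label{l:track}
Let $l\in\Z$. Every corner of $F_l$ which lies in $r^{-l}\cO_3$ and has level in $J$ belongs to a unique curve of corners $x(\rho)$, $\rho\in J$, with $d(x(\rho))=\rho$ and continuous nearest points. This curve, called a \emph{track}, has speed at most $1/\eta$. Its angle $\theta(\rho)$ is Lipschitz, and
\begin{equation}\label{e:ode}
-\rho\,\frac{d}{d\rho}\sin\theta=\kappa(\rho)\sin\theta\quad\text{a.e.},\qquad\kappa(\rho)\in\{0,\tfrac12,1\}.
\end{equation}
If $\vartheta=\max\theta$ and $0<\xi<1$, then for $t>0$
\begin{equation}\label{e:switch}
\big|\{\rho\in J\cap(J-t):\kappa(\rho+t)\ne\kappa(\rho)\}\big|\le C_\xi\,\vartheta^{-\xi}\,t^{1-\xi},
\end{equation}
where $C_\xi$ does not depend on $l$ or on the track.
\end{lemma}

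\begin{proof}
Near a corner with nearest points $a,b$ we have $d=\min(d_a,d_b)$, where $d_a,d_b$ are the distances to small disjoint closed neighbourhoods of $a,b$ in $F_l$. Their gradients are close to two independent vectors, so $(d_a,d_b)$ is a local bi-Lipschitz homeomorphism. The equations $d_a=d_b=\rho$ therefore define a unique local curve $x(\rho)$.

By our assumption, $x(\rho)$ has just two nearest points $a(\rho),b(\rho)$, which are then continuous. Put $n_a=(x-a)/\rho$ and $n_b=(x-b)/\rho$. Then $x'\cdot n_a=x'\cdot n_b=1$. So $x'$ bisects the two normals, and its length is $1/\cos\theta\le1/\eta$.

Restrict $\rho$ to a short closed interval, and choose axes in which $n_a$ is nearly vertical. Near $a$, let $f$ be the lower envelope of the discs $B(x(\rho),\rho)$. It is semiconcave, and a strip above its graph avoids $F_l$. The points $a(\rho)$ fill the graph over an interval, possibly degenerate. By Lemma~\ref{l:flat}, this arc is concave and consists of segments up to a set of zero length. The vector $n_a$ is an outer normal of the convex hull of the arc at $a(\rho)$. Hence $a(\rho)$ is the projection of $x(\rho)$ on that hull, and it is Lipschitz in $\rho$.

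Let $Z$ be the set of $\rho$ near which $n_a$ is constant. Off $Z$, the point $a(\rho)$ lies in a set of zero length, so $a'=0$ a.e.\ there. Then $\rho n_a'=x'-n_a$, which means that $n_a$ turns towards $n_b$ at the rate $\tan\theta/\rho$. The same holds for $b$. This proves \eqref{e:ode}, where $2\kappa$ is the number of normals that are turning.

By \eqref{e:ode}, $\theta$ stays comparable to its initial value. By \eqref{e:margin} and the bound on the speed, the curve and its endpoints stay in $r^{-l}\cO_1$. So the endpoints are again corners, and the curve extends over all of $J$.

To prove \eqref{e:switch}, note that $n_a$ turns monotonically, by less than $\pi$ in total. On the components of $Z$, the point $a$ therefore traces segments of distinct directions, at speed $\tan\theta$. A component of length at least $t$ gives a segment of length $\ell=c\vartheta t$, one side of which is free of $F_l$ up to height $\min J$.

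Cover the middle third of this segment by a bounded number of pieces with diameters in $[c\ell,\ell/10]$. One of them, say $Q$, meets it in length at least $c\ell$, and $Q$ lies on one side of it. So the segment is parallel to an edge of $\conv Q$ of length at least $c\operatorname{diam}Q$. The set $\conv F$ has only finitely many edges of this relative length.

The points $a(\rho)$ lie in a disc of bounded radius. We may therefore take $Q$ to descend from one of a bounded number of pieces of $F_l$ of size comparable to $1$, by a word of length $O(1+|\log\ell|)$. A finitely generated subgroup of the orthogonal group of $\R^2$ is virtually abelian, and so has polynomial growth. Hence at most $C_\xi(\vartheta t)^{-\xi}$ directions are available, and this bounds the number of components of $Z$ of length at least $t$. Integrating in $t$ gives $\sum_I\min(|I|,t)\le C_\xi\vartheta^{-\xi}t^{1-\xi}$, where $I$ runs over the components. Together with the same bound for $b$, this implies \eqref{e:switch}.
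\end{proof}

\subsection{Summing over the tracks}

\begin{lemma}\label{l:nomerge}
Under the assumption of the previous subsection, if $D\ne1$ then $G$ is not a trigonometric polynomial in $\log\rho$.
\end{lemma}

\begin{proof}
Fix $\rho_0\in J$. Let $\mathcal T_k$ be the set of tracks of $F_k$ with $r^kx(\rho_0)\in\cO_3$. They are pairwise disjoint. Call such a track \emph{primitive} if $r^kx(\rho_0)\notin\bigcup_iS_i\cO_3$. Enumerate the primitive tracks by $j$, and let $\theta_j,\kappa_j,\vartheta_j$ be the data of the $j$th one, which belongs to $\mathcal T_{l_j}$. Since $O$ is bounded, the $l_j$ are bounded below, and every track comes from a unique primitive track by a unique word. Thus $\mathcal T_k$ consists of $N_{k-l_j}$ congruent copies of the $j$th track, for each $j$.

By \eqref{e:margin}, at the original scale a primitive track avoids $\bigcup_iS_i\cO_7$. Likewise, a corner with level in $r^kJ$ that lies on no track of $\mathcal T_k$ is outside $\cO_7$. Lemma~\ref{l:boundary} and \eqref{e:cornermass} now give
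\begin{equation}\label{e:tail}
\sum_{l_j=l}\vartheta_j\le Cr^{-l\delta},
\end{equation}
and show that the corners off the tracks contribute $O(r^{-k\delta})$ to $E_{F_k}$ in $L^1(J)$. By \eqref{e:renewal}, $r^{kD}E_{F_k}$ therefore converges in $L^1(J)$ to
\[
\cE:=\sum_jc_j(\tan\theta_j-\theta_j),\qquad c_j:=c_0r^{l_jD}\quad(j\ge1).
\]
By Lemma~\ref{l:second}, $\cV'''=-2\cE'$ in the interior of $J$.

Suppose that $G$ is a trigonometric polynomial. Then $\cE$ agrees a.e.\ with a finite linear combination of complex powers of $\rho$. With $\partial:=-\rho\,d/d\rho$, it follows that
\begin{equation}\label{e:growth}
|\partial^m\cE|\le C^{m+1}\quad\text{on }J,\qquad m\ge0 .
\end{equation}
Put $e_m(\theta):=\sum_{l\ge1}\beta_l(2l+1)^m\sin^{2l+1}\theta$. We claim that
\begin{equation}\label{e:termwise}
\partial^m\cE=\sum_jc_j\,\kappa_j^m\,e_m(\theta_j)\quad\text{a.e.\ on }J .
\end{equation}

For $m=0$ this is \eqref{e:beta}. Assume it for $m$, and take difference quotients with step $t$. Since $\cos\theta_j\ge\eta$, both $e_m(\theta_j)$ and its Lipschitz constant are at most $C_m\vartheta_j^3$. First keep $\kappa_j$ fixed at its value at $\rho$. By \eqref{e:ode} and dominated convergence, the resulting quotients, multiplied by $-\rho$, tend a.e.\ to the right side of \eqref{e:termwise} for $m+1$. The error made in doing so is at most
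\[
W_t(\rho):=\frac{C_m}t\sum_jc_j\vartheta_j^3\,\mathbf 1\{\kappa_j(\rho+t)\ne\kappa_j(\rho)\}.
\]
Choose $q$ with $\max(\frac12,\delta/D)<q<1$, and put $\xi=(1-q)/2$, so that $3q-\xi>1$. The function $u^q$ is subadditive, so \eqref{e:switch} and \eqref{e:tail} give
\[
\int W_t^q\,d\rho\le Ct^{1-\xi-q}\sum_jc_j^q\vartheta_j^{3q-\xi}\le Ct^{\xi}\sum_{l\ge\min l_j}r^{l(qD-\delta)}\longrightarrow0\qquad(t\to0).
\]
Thus $W_t\to0$ in measure, and \eqref{e:termwise} follows.

Take a point where \eqref{e:termwise} holds for all $m$. All terms there are nonnegative. If some $\kappa_j\ge\frac12$, then for every $l$ and $m$,
\[
\partial^m\cE\ge c_j\beta_l\sin^{2l+1}\theta_j\,(l+\tfrac12)^m .
\]
For $l>C$ and $m\to\infty$ this contradicts \eqref{e:growth}. So all $\kappa_j$ vanish a.e., and $\cV'''=0$ on $J$. But distinct powers of $\rho$ are linearly independent, and the coefficient of $\rho^{2-D}$ in $\cV$ is the mean of $G$, which is positive. Hence $D(1-D)(2-D)=0$, a contradiction.
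\end{proof}

\section{Main results}\label{s:main}

We now collect what has been proved. The first statement is the precise form of Theorem~\ref{t:A} and Corollary~\ref{c:A}.

\begin{theorem}\label{t:koch}
Let $\e\in I_n$ with $n\ge1$, and put $\varrho=3^n\e$. The inner $\e$-neighbourhood of the Koch snowflake has area $G_1(\e)\e^{2-D}+G_2(\e)\e^2$, where
\[
G_1(\e)=\varrho^{D-2}\big(3A(\varrho)+B(\varrho)\big),\qquad G_2(\e)=2\varrho^{-2}B(\varrho)-\pi,
\]
and $A,B$ are given by \eqref{e:c} and \eqref{e:AB}. The Fourier coefficients $\varphi_k,\psi_k$ of $G_1,G_2$ are given by \eqref{e:H} and \eqref{e:coef}, and all of them are nonzero.

The function $\zeta_\Omega$ is meromorphic on $\mathbb C$. Its poles are exactly the points $s=D+ik\p$ and $s=ik\p$, $k\in\Z$. They are simple, with residues $(2-s)\varphi_k$ and $(2-s)\psi_k$ respectively.
\end{theorem}

\begin{proof}
The first part follows from \eqref{e:closed} and \S\ref{s:coef}. Put $\e_0=3^{-3/2}$. For $\re s>D$, integration by parts shows that $\zeta_\Omega(s)$ differs by an entire function from
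\[
(2-s)\int_0^{\e_0}\e^{s-3}V(\e)\,d\e=\frac{2-s}{1-3^{D-s}}\int_{\e_0/3}^{\e_0}G_1(\e)\e^{s-D-1}d\e+\frac{2-s}{1-3^{-s}}\int_{\e_0/3}^{\e_0}G_2(\e)\e^{s-1}d\e .
\]
The right side gives the continuation and the residues.
\end{proof}

\begin{theorem}\label{t:general}
Let $F\subseteq\R^2$ be a lattice self-similar set of dimension $D<2$. Suppose that
\begin{enumerate}
\item[(i)] $F$ has a neck, or
\item[(ii)] $F$ has a regular interval and $D\ne1$.
\end{enumerate}
Then the periodic function $G$ in \eqref{e:limit} has infinitely many nonzero Fourier coefficients. In particular, $F$ is not Minkowski measurable.
\end{theorem}

\begin{proof}
Otherwise $G$ agrees a.e.\ with a trigonometric polynomial in $\log\rho$. Since $\cV$ is monotone, it then does so everywhere. In case (i) this contradicts Lemma~\ref{l:neck}. In case (ii) it contradicts Lemma~\ref{l:merge} or Lemma~\ref{l:nomerge}.
\end{proof}

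Theorem~\ref{t:B} follows. Its nonlattice half is the theorem of Gatzouras \cite{Ga}. Totally disconnected lattice sets satisfy (i) by Lemma~\ref{l:neck}, even when $D=1$. The other two classes satisfy (ii) by Lemma~\ref{l:finite} below.

\begin{remark}\label{r:left}
By Theorem~\ref{t:general}, a planar counterexample to the conjecture would have no neck, for any choice of $O$. Yet for every interval $J$, the function $\gamma$ would take arbitrarily small values at levels in $r^kJ$ as $k\to\infty$. We have not excluded this case, since both Lemma~\ref{l:merge} and Lemma~\ref{l:nomerge} use a uniform lower bound for $\gamma$. Our arguments are planar, and they leave the conjecture open in $\R^d$ for $d\ge3$.
\end{remark}

\section{Finding a regular interval}\label{s:reg}

It remains to verify hypothesis (ii). We use a theorem of Fu \cite{Fu}: for a compact set $A\subseteq\R^2$, the set of critical values $\{d(x):x\notin A,\ \gamma(x)=0\}$ is Lebesgue null.

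\begin{lemma}\label{l:finite}
A planar lattice self-similar set which is of finite type, or which is an arc, has a regular interval.
\end{lemma}

\begin{proof}
It suffices to find finitely many compact sets $A_1,\dots,A_m$ with the following property: for large $k$, in every disc of radius $3$ that meets $F_k$, the set $F_k$ agrees with an isometric copy of some $A_i$. Indeed, the critical values of the $A_i$ in $[1,2]$ form a compact null set. Choose $J\subseteq[1,2]$ disjoint from it. By lower semicontinuity, $\gamma$ is bounded below at the levels in $J$ for each $A_i$, and hence for all these $F_k$.

If $F$ is of finite type, cover $F_k$ by pieces of size comparable to $1$. Their ratios are powers of $r$, so they take finitely many values. A bounded number of these pieces meet a given disc, and they have finitely many possible relative positions. Their unions are the required sets $A_i$.

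Now let $F$ be an arc. Since $F\cap O$ is dense in $F$, no two of the arcs $S_iF$ share a subarc. So consecutive ones meet in a single \emph{junction} point, and the others are disjoint. The germ of $F$ at each endpoint is the image, under some $S_i$, of the germ at an endpoint. There are only two endpoints, so each of these germs is invariant under an orientation preserving contracting similarity whose ratio is a power of $r$. At a junction $z$, the two germs are therefore invariant under such maps $T_1,T_2$. After taking powers, these have the same ratio.

We claim that $T_1=T_2$; compare the slope parameter of \cite{Te}. Under $\log(\,\cdot-z)$, the two germs lift to curves which are mapped into themselves by translations $-\lambda+i\alpha_1$ and $-\lambda+i\alpha_2$, with $\lambda>0$. Each curve stays within a bounded distance of a ray in the corresponding direction. If $\alpha_1\ne\alpha_2$, some translate of one curve by an element of $2\pi i\Z$ would cross the other, which is impossible. So the whole germ of $F$ at $z$ is invariant under one contraction $T_z$.

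Consequently there is $t_0>0$ such that each disc $\Delta$ of radius less than $t_0$ which meets $F$ satisfies $U(F\cap\Delta)=F\cap U\Delta$ for one of finitely many expanding maps $U$. If $\Delta$ meets only one of the sets $S_iF$, take $U=S_i^{-1}$. Otherwise $\Delta$ is close to a junction $z$, and we take $U=T_z^{-1}$. Start with a disc of radius $3r^k$ and repeat this until the radius is at least $t_0$. All ratios are powers of $r$, so we may take for the $A_i$ the finitely many sets $F_j$, $j\in\Z$, with $t_0\le3r^j\le Ct_0$.
\end{proof}

\end{document}
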